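\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\load}{\mathrm{load}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Deterministic Semi-Streaming Coloring\\ in $O(\log\log\Delta)$ Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many passes a deterministic semi-streaming algorithm needs to color an $n$-vertex graph with a palette that is linear in its maximum degree $\Delta$, or in its arboricity $\lambda$. One pass is enough with randomness, and is known not to be enough without it. We obtain the following bounds, with $n\cdot\poly(\log n)$ bits of memory and no restriction on running time.

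\paragraph{Arboricity Coloring} An $O(\lambda)$-coloring can be computed deterministically in $O(\log\log\lambda)$ passes. The algorithm builds on the deterministic vertex partitioning of Fischer, Giliberti, and Grunau [SPAA'23]. It checks the sparsity of the uncolored subgraph with only about $n/\lambda$ counters, which lets it compare $\lambda^{\Omega(1)}$ partitions in a single pass.

\paragraph{$(1+\eps)\Delta$-Coloring} For every constant $\eps>0$, a $(1+\eps)\Delta$-coloring can be computed deterministically in $O(\log\log\Delta)$ passes. This is an exponential improvement over the $O(\log\Delta)$ passes of Assadi, Chen, and Sun [STOC'22] and the $O(\sqrt{\log\Delta})$ passes of Chechik, Chen, and Zhang [2026], both for $O(\Delta)$ colors.
\end{abstract}

\section{Introduction}
Vertex coloring is the standard way to express that conflicting items must receive different resources. The greedy algorithm colors any graph with $\Delta+1$ colors, but it needs access to whole neighborhoods. When the graph is too large to store and can only be scanned, coloring becomes much harder, and it is one of the clearest examples of the power of randomness in streaming. This paper is about the \emph{deterministic} complexity of the problem.

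\paragraph{The Semi-Streaming Model}
The input is a simple graph on $n$ known vertices. In each \emph{pass}, the algorithm sees every edge once, in an adversarial order. Its memory is limited to $n\cdot\poly(\log n)$ bits at all times \cite{FKM05}, and at the end it outputs a color for every vertex so that adjacent vertices get different colors. The complexity measure is the number of passes. As in the lower bounds for this model, running time is not counted.

\paragraph{Coloring with $O(\Delta)$ Colors}
For this range of palettes, randomized and deterministic algorithms are provably different.

\textbf{Randomized Coloring.} Assadi, Chen, and Khanna \cite{ACK19} compute a $(\Delta+1)$-coloring in a single pass.

\textbf{Deterministic Coloring.} Assadi, Chen, and Sun \cite{ACS22} proved that a deterministic single-pass algorithm needs $\exp(\Delta^{\Omega(1)})$ colors. They also obtained $O(\Delta^2)$ colors in two passes and $O(\Delta)$ colors in $O(\log\Delta)$ passes. Assadi, Chakrabarti, Ghosh, and Stoeckl \cite{ACGS23} reached $\Delta+1$ colors in $O(\log\Delta\cdot\log\log\Delta)$ passes. The fewest passes we know of for a linear palette is $O(\sqrt{\log\Delta})$, due to Chechik, Chen, and Zhang \cite{CCZ26}. This left open whether $(\log\Delta)^{\Omega(1)}$ passes are necessary.

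\paragraph{Arboricity Coloring}
A graph of arboricity $\lambda$ can be colored with $2\lambda$ colors, and $\lambda$ may be far smaller than $\Delta$. Bera, Chakrabarti, and Ghosh \cite{BCG20} gave a randomized one-pass algorithm with $O(\lambda)$ colors. With all-to-all communication, $O(\lambda)$-coloring takes a constant number of rounds, both with randomness \cite{GS19} and, given $n\cdot\poly(\lambda)$ total memory, without it \cite{FGG23}. We know of no earlier deterministic streaming algorithm that uses $O(\lambda)$ colors and a sublogarithmic number of passes.

\subsection{Deterministic Algorithms and Derandomization}
The natural way to color deterministically is to assign colors by a hash function from a small family, and to use the stream to pick a good function. The total number of monochromatic edges takes one counter per function, so it can be computed for many functions at once. Making this number small guarantees that a constant fraction of the vertices can keep their colors. However, it says nothing about \emph{where} the remaining vertices are. They may form a subgraph that is as dense as the input.

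Monitoring every vertex takes $n$ counters per function. Only polylogarithmically many functions can then be compared in a pass, unless few vertices are left. If $n/g$ vertices remain, each can afford $g$ counters, and its choice of color can be narrowed by a factor of about $g$ per pass. Spending $t$ passes to reach $g=2^{\Theta(t)}$ and $O((\log\Delta)/t)$ passes to finish gives $\sqrt{\log\Delta}$ passes at best.

\subsection{Our Contribution}
We show that a doubly logarithmic number of passes is enough.

\paragraph{Arboricity Coloring}
Our main result (Section~\ref{sec:arb}) has no dependence on the maximum degree.

\begin{restatable}{theorem}{mainarb}\label{thm:arb}
There is a deterministic streaming algorithm that colors every $n$-vertex graph of arboricity $\lambda$ with $O(\lambda)$ colors, using $O(\log\log\lambda)$ passes and $n\cdot\poly(\log n)$ bits of memory. It does not need to know $\lambda$.
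\end{restatable}

\paragraph{$(1+\eps)\Delta$-Coloring}
Since $\lambda\le\Delta$, Theorem~\ref{thm:arb} gives $O(\Delta)$ colors in $O(\log\log\Delta)$ passes. The same tools bring the leading constant arbitrarily close to one (Section~\ref{sec:delta}).

\begin{restatable}{theorem}{maindelta}\label{thm:delta}
For every $\eps\in(0,1/2]$, there is a deterministic streaming algorithm that colors every $n$-vertex graph of maximum degree $\Delta$ with $\lceil(1+\eps)\Delta\rceil$ colors, using $O(\eps^{-1}\log\eps^{-1}+\log\log\Delta)$ passes and $n\cdot\poly(\eps^{-1}\log n)$ bits of memory.
\end{restatable}

Both algorithms are uniform, and the memory bounds include all working space. Unlike the earlier algorithms, they use exhaustive search and take exponential time. We have not optimized constants or the exponents of the logarithms. It remains open whether $O(1)$ passes suffice, and whether our pass bound can be reached with $\Delta+1$ colors or in polynomial time.

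\subsection{Comparison with the State-of-the-Art}
We first recall the partitioning method that we start from, and then explain how it is carried over to a stream.

\paragraph{Deterministic Partitioning with All-to-All Communication}
Following \cite{CDP20,GS19}, Fischer, Giliberti, and Grunau \cite[Section 5]{FGG23} hash the vertices into bins with limited independence and give the badly placed vertices a fresh palette. Their analysis uses a low-outdegree orientation that the algorithm never computes. Their key observation is that arboricity is a global quantity, which does not split into per-vertex terms as the method of conditional expectation requires. They therefore shrink the hash family until \emph{every} candidate partition can be checked. Each check stores the bins, for a total of $n\cdot\poly(\lambda)$ memory.

\paragraph{Our Approach}
We keep this plan: a hidden orientation, an exhaustive check of a small hash family, and a fresh palette for the bad vertices. What we add is a check whose cost is \emph{sublinear} in $n$. It has three parts.

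\emph{Tests.} There is a list of roughly $n/\lambda$ sets of size at most $\lambda$, called tests, such that any vertex set containing a small fraction of every test induces a sparse subgraph. Out-neighborhoods in the hidden orientation prove that such a list exists. The algorithm does not find these out-neighborhoods. It finds some list with the same property by searching offline on a sparsifier.

\emph{Charging.} Each monochromatic edge must be blamed on one endpoint, and no test should be exposed to many more than $\lambda^2$ edges. We show that a suitable rule can be described by one integer per test. With so few parameters, an almost optimal rule can be learned in one pass.

\emph{Hashing.} We choose the colors in a constant number of digits. For each digit, we keep one counter for every pair of a test and a hash function.

With $O(D\lambda)$ colors, these steps reduce both the number of uncolored vertices and their arboricity by a factor $D$, apart from a polynomially small exceptional set. The drop in arboricity pays for the next palette, and the drop in size pays for the next sparsifier. Hence $D$ can grow to $D^{3/2}$ in each iteration.

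\paragraph{Other Ideas That We Use}
Letting progress pay for memory is a theme of massively parallel algorithms \cite{ASSWZ18,FGG23}. Our subsampling is the deterministic merge-and-halve method \cite{CM96,BCEG07}, which is also used for streaming sparsifiers \cite{McG14}, with an additive guarantee in the spirit of \cite{BST19}. Representing a dense set by a small subset goes back to graph containers \cite{KW82} and exhaustive sampling \cite{AKK99}. The charging rule is a smoothed form of the duality between orientations and densest subgraphs \cite{Cha00}. Fixing colors digit by digit appears in \cite{BKM20,ACGS23}.

\section{Preliminaries}
This section fixes notation and states two standard tools in the form that we need. Their proofs are in Appendix~\ref{app:missing}.

\paragraph{Notation}
We write $[r]=\{0,\dots,r-1\}$. The input graph $G$ has vertex set $V=[n]$ with $n\ge2$. Logarithms are to base two, $L=\lceil\log n\rceil$, and $\tO(\cdot)$ hides powers of $L$. We read $\log\log x$ as $1$ when $x\le4$. For $W\subseteq V$, let $e(W)$ be the number of edges of $G[W]$. For a weighted edge set $H$, let $e_H(W)$ be the weight of its edges inside $W$. For a function $f$ on edges, $f(H)$ is the weighted sum of $f$ over $H$. Unweighted edges have weight one.

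\paragraph{Arboricity Definitions}
The arboricity $\lambda$ is the least number of forests that cover the edges. It is convenient to work with the following equivalent notion.

\begin{definition}[Sparse Set]
A set $U\subseteq V$ is \emph{$d$-sparse} if $e(W)\le d|W|$ for every $W\subseteq U$.
\end{definition}

The set $V$ is $\lambda$-sparse. If $U$ is $d$-sparse, then every subgraph of $G[U]$ has a vertex of degree at most $2d$. So $G[U]$ has arboricity at most $2d$ and can be colored greedily with at most $2d+1$ colors. If $d$ is an integer, then by Hakimi's theorem \cite{Hak65} the graph $G[U]$ also has an orientation with outdegree at most $d$.

\paragraph{Deterministic Subsampling}
One pass preserves a whole family of sums, at a cost that depends on the size of the family.

\begin{lemma}\label{lem:sub}
Let $\cF$ be a finite family of functions from vertex pairs to $[0,1]$, with positive numbers $b(f)$ such that $\sum_{f\in\cF}\exp(-b(f))<1/2$. Let $\beta$ be a positive even integer. One pass over a stream $E$ of $m$ edges yields a weighted set $H$ of $O(\beta L)$ edges with the following property. For all $f\in\cF$, $\eta\in(0,1]$ and positive $z\ge f(E)$,
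\[
\beta\ge\frac{64L^2\,b(f)\,m}{\eta^2z}\quad\Longrightarrow\quad|f(H)-f(E)|\le\eta z .
\]
The memory is $\tO(\beta)$, plus the space needed to enumerate and evaluate $\cF$.
\end{lemma}

\begin{corollary}\label{cor:sparsifier}
Let $U$ be $d$-sparse with $|U|\le N$, and let $\eta\in(0,1]$. In one pass and $\tO(n+N/\eta^2)$ memory, without knowing $d$, one can compute $H$ such that $|e_H(W)-e(W)|\le\eta d|W|$ for all $W\subseteq U$.
\end{corollary}

\paragraph{Derandomization Framework}
We use almost $4$-wise independent hash functions \cite{NN93,AGHP92}. The size of the family is governed by a parameter $k$, which will be a small power of the sparsity $d$. We call a pair of integers $(d,k)$ \emph{admissible} if
\[
k\text{ is a power of two},\qquad k\ge2^{20}L,\qquad k^{90}\le d\le k^{100}.
\]

\begin{lemma}\label{lem:hash}
Let $k\ge2^{20}L$ be a power of two and let $1\le r\le k^2$. There is an explicit family of $k^{85}$ functions $V\to[r]$ such that, for a random member, the values at any four or fewer distinct vertices are within total variation distance $5k^{-15}$ of being independent and uniform.
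\end{lemma}

\section{Deterministic Arboricity Reduction}\label{sec:arb}
The goal of this section is a constant-pass routine that colors most of a $d$-sparse set and leaves behind a $(d/D)$-sparse set. Section~\ref{sec:tests} constructs the tests that certify sparsity. Section~\ref{sec:charge} decides which endpoint is responsible for each edge. Section~\ref{sec:hashing} finds a hash function under which few vertices of each test are responsible for a conflict. Section~\ref{sec:together} combines these steps and iterates them.

\subsection{Tests for Sparsity}\label{sec:tests}

\begin{definition}[Test Family]
A \emph{$(d,D)$-test family} for $U$ is a family $\cT$ of subsets of $U$, each of size at most $d$, with the following property. Every $B\subseteq U$ that satisfies $|B\cap T|\le d/(16D)$ for all $T\in\cT$ is $(d/D)$-sparse.
\end{definition}

The next lemma shows that few tests are needed. It has a factor two to spare, which will absorb the error of the sparsifier.

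\begin{lemma}\label{lem:tests-exist}
Let $d,D$ be positive integers with $d\ge128LD$, and let $U$ be $d$-sparse with $|U|\le N$. There is a family $\cT$ of at most $2^{12}L^2D^2N/d$ subsets of $U$, each of size at most $d$, such that every $W\subseteq U$ with $e(W)>d|W|/(2D)$ has $|W\cap T|>d/(16D)$ for some $T\in\cT$.
\end{lemma}
\begin{proof}
Fix an orientation of $G[U]$ with outdegree at most $d$, and let $\Out(v)$ be the set of out-neighbors of $v$. For $F\subseteq U$, define
\[
\Gamma(F)=\{v\in U: |\Out(v)\cap F|\ge16L\}.
\]
Call $F$ a \emph{fingerprint} if it is nonempty and $|\Gamma(F)|\ge d|F|/(2^{10}LD^2)$.

We first choose a set of centers that meets $\Gamma(F)$ for every fingerprint $F$. Make each vertex a center independently with probability $\min\{1,2^{11}L^2D^2/d\}$. A given $\Gamma(F)$ is missed with probability at most $\exp(-2L|F|)$, and these probabilities sum to at most $\sum_{j\ge1}n^j\exp(-2Lj)<1/2$. By Markov's inequality, there are at most $2^{12}L^2D^2N/d$ centers with probability at least $1/2$. So some choice has both properties. Let $\cT$ consist of the sets $\Out(v)$ for the centers $v$.

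Now let $e(W)>d|W|/(2D)$, and let $A$ be the set of vertices of $W$ with at least $d/(4D)$ out-neighbors in $W$. Since $e(W)\le d|A|+d|W|/(4D)$, we have $|A|>|W|/(4D)$. Form $F$ by keeping each vertex of $W$ independently with probability $128LD/d$, and consider three events:
\begin{enumerate}
\item $|F|\le256LD|W|/d$;
\item $A\subseteq\Gamma(F)$;
\item no $v\in U$ with $|\Out(v)\cap W|\le d/(16D)$ belongs to $\Gamma(F)$.
\end{enumerate}
The first event has probability at least $1/2$. The mean of $|\Out(v)\cap F|$ is at least $32L$ for a vertex of $A$, and at most $8L$ for a vertex as in the third event. By the Chernoff bound, each such vertex falls on the wrong side of $16L$ with probability at most $\exp(-8L/3)<1/(2n)$. Hence some $F$ satisfies all three events.

This $F$ is nonempty because $\Gamma(F)\supseteq A\ne\emptyset$. Moreover,
$|\Gamma(F)|\ge|W|/(4D)\ge d|F|/(2^{10}LD^2)$.
So $F$ is a fingerprint, and $\Gamma(F)$ contains a center $v$. By the third event, $|\Out(v)\cap W|>d/(16D)$.
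\end{proof}

\begin{lemma}[Finding Tests]\label{lem:tests}
Under the assumptions of Lemma~\ref{lem:tests-exist}, a $(d,D)$-test family for $U$ with at most $2^{12}L^2D^2N/d$ sets can be computed in one pass and $\tO(n+D^2N)$ memory.
\end{lemma}
\begin{proof}
Compute $H$ by Corollary~\ref{cor:sparsifier} with $\eta=1/(4D)$. Search for a family with at most the stated number of sets, each of size at most $d$, such that every $W\subseteq U$ with $e_H(W)>3d|W|/(4D)$ meets some member in more than $d/(16D)$ vertices. A candidate family takes $\tO(D^2N)$ bits, and it is checked by running through all $W$.

Every such $W$ has $e(W)>d|W|/(2D)$, so the family of Lemma~\ref{lem:tests-exist} qualifies and the search succeeds. Let $\cT$ be the family found, and let $B$ meet each member in at most $d/(16D)$ vertices. The same is then true of every $W\subseteq B$. Hence $e_H(W)\le3d|W|/(4D)$, and so $e(W)\le d|W|/D$.
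\end{proof}

\subsection{Charging the Edges}\label{sec:charge}
Let $U$ be $d$-sparse with $|U|\le N$, for an integer $d$, and let $\cT$ be a family of subsets of $U$ of size at most $d$. A vector $y$ of nonnegative integers indexed by $\cT$ gives each vertex the \emph{price}
\[
p_y(v)=1+\sum_{T\ni v}y_T .
\]
Each edge of $G[U]$ is \emph{charged} to its endpoint of lower price, with ties broken by ID. Let $\load_y(T)$ be the number of edges charged to vertices of $T$, and write $\|y\|=\sum_Ty_T$. The hidden orientation would put at most $d^2$ edges on each test. Prices achieve this up to a constant factor.

\begin{lemma}\label{lem:prices-exist}
There is a vector $y$ with $\|y\|\le N/d$ such that $\load_y(T)\le12d^2$ for all $T\in\cT$.
\end{lemma}
\begin{proof}
Let $\varphi(a,b)=ab/(a+b)$. For positive $a,b$, this function is increasing in both arguments and is at most $\min\{a,b\}$. Define
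\[
\Phi(y)=\sum_{uv\in E(G[U])}\varphi\big(p_y(u),p_y(v)\big)-2d^2\|y\| .
\]
Fix an orientation with outdegree at most $d$, and bound each term of the sum by the price of the tail. This gives
\[
\Phi(y)\le d\sum_{v\in U}p_y(v)-2d^2\|y\|\le d\,(N+d\|y\|)-2d^2\|y\|=dN-d^2\|y\| .
\]
As $\Phi(0)\ge0$, the function $\Phi$ has a maximizer $y$ among nonnegative integer vectors, and $\|y\|\le N/d$.

Increase one coordinate $y_T$ of this maximizer by one. No term of the sum decreases. An edge charged to a vertex of $T$ has prices $1\le a\le b$, with $a$ at the charged endpoint, so its term grows by at least
\[
\varphi(a+1,b)-\varphi(a,b)=\frac{b^2}{(a+b)(a+b+1)}\ge\frac16 .
\]
By maximality, $\load_y(T)/6\le2d^2$.
\end{proof}

There are few such vectors, so a small sample of the edges evaluates all of them with high accuracy.

\begin{lemma}[Finding Prices]\label{lem:prices}
Let $(d,k)$ be admissible and $N\ge d$. Suppose that $|\cT|\le k^2N/d$ and that no vertex lies in more than $k^4$ tests. In one pass and $\tO(n+N)$ memory beyond $\cT$, one can compute $y$ such that at most $2N/(k^2d)$ tests have $\load_y(T)>13d^2$.
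\end{lemma}
\begin{proof}
For a vector $y$ with $\|y\|\le N/d$ and a subfamily $\cS\subseteq\cT$, let $f_{y,\cS}(uv)$ be $k^{-4}$ times the number of tests in $\cS$ that contain the endpoint to which $uv$ is charged. This value lies in $[0,1]$. Put $R=k^2N/d\ge1$. There are at most $2^{|\cT|+N/d}\le2^{2R}$ vectors and at most $2^R$ subfamilies, so we may take $b(f)=3R$ for all these functions.

Apply Lemma~\ref{lem:sub} to the edge set $E$ of $G[U]$, with $z=dN\ge|E|$ and $\eta=k^{-6}$. It suffices that $\beta\ge192L^2k^{14}N/d$, so we can take $\beta=O(N)$. The sample $H$ then determines every number $k^4f_{y,\cS}(E)$ up to an additive error of $dN/k^2$. Consequently, it determines
\[
\mathrm{exc}(y)=\sum_{T\in\cT}\max\{0,\ \load_y(T)-12d^2\}=\max_{\cS\subseteq\cT}\big(k^4f_{y,\cS}(E)-12d^2|\cS|\big)
\]
up to the same error. Output the vector with the smallest estimate. By Lemma~\ref{lem:prices-exist}, some vector has $\mathrm{exc}(y)=0$, so the output has $\mathrm{exc}(y)\le2dN/k^2$. Each test with load above $13d^2$ contributes more than $d^2$ to this sum.
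\end{proof}

\subsection{Finding a Good Partition}\label{sec:hashing}
We state this step in a form that also covers vertices with colored neighbors, as Section~\ref{sec:delta} requires. A \emph{constraint} on $U$ is a pair $(u,w)$. Its \emph{owner} $u$ is a vertex of $U$, and $w$ is either a neighbor of $u$ in $U$ or a fixed color. A map $h\colon U\to[Q]$ \emph{violates} the constraint if $h(u)=h(w)$, where $h(w)=w$ for a fixed color.

Constraints are read off the stream. Each edge gives rise to at most one constraint, which is determined by the edge and the stored data. A constraint between two vertices arises only from the edge that joins them. We count constraints with multiplicity, and write $Y(T)$ for the number of constraints whose owner is in $T$.

\begin{lemma}[Partitioning]\label{lem:partition}
Let $(d,k)$ be admissible, let $Q$ be an integer with $d\le Q\le kd$, and let $|U|\le N$. Let $\cT$ be a family of at most $k^2N/d$ subsets of $U$, each with $|T|\le d$ and $Y(T)\le13d^2$. In $O(1)$ passes and $\tO(n+N)$ memory beyond $\cT$, one can compute $h\colon U\to[Q]$ and disjoint sets $M,X\subseteq U$ such that:
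\begin{enumerate}
\item the owner of every violated constraint is in $M\cup X$;
\item $|M\cap T|\le Y(T)/Q+30d/k$ for every $T\in\cT$;
\item $|X|\le N/k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $t$ with $k^t\le Q<k^{t+1}$, so that $t\le101$. Let $k_1=\dots=k_{t-1}=k$ and $k_t=\lfloor Q/k^{t-1}\rfloor$, and put $Q_j=k_1\cdots k_j$ with $Q_0=1$. Then $k\le k_j\le k^2$ and $(1-1/k)Q\le Q_t\le Q$. We only use the colors in $[Q_t]$, written with $t$ digits so that digit $j$ lies in $[k_j]$. Constraints with a fixed color outside $[Q_t]$ cannot be violated and are ignored.

Stage $j$ fixes digit $j$ of $h$. Along the way, some vertices are \emph{dropped} and some tests \emph{die}. A constraint is \emph{pending} if its owner has not been dropped and its two sides agree in all digits fixed so far. We maintain that after stage $j$, every live test $T$ owns at most
\begin{equation}\label{eq:inv}
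\frac{Y(T)+j\,d^2/k^2}{Q_j}\ \le\ \frac{14d^2}{Q_j}
\end{equation}
pending constraints. This holds for $j=0$, when all tests are live.

\medskip\noindent\emph{i) Drop heavy vertices.}
Consider stage $j$ and put $s=d^2/Q_{j-1}$. In one pass, count the pending constraints of each vertex, and drop every vertex that owns more than $s/k^{13}$ of them. By \eqref{eq:inv}, a live test contains at most $14k^{13}$ newly dropped vertices.

\medskip\noindent\emph{ii) A random digit is good for most tests.}
Draw digit $j$ from the family of Lemma~\ref{lem:hash} with $r=k_j$. Fix a live test, and let $Y\le14s$ be the number of pending constraints it still owns. For such a constraint $c$, let $Z_c$ indicate that its two sides agree in digit $j$, and let $Z=\sum_cZ_c$.

Take two constraints $c,c'$ with different owners. Under independent uniform digits, $Z_c$ and $Z_{c'}$ would be independent with mean $1/k_j$. Indeed, either one of them involves a vertex that the other does not, or both are between the same two vertices. The second case is excluded because an edge gives only one constraint. Since $c$ and $c'$ involve at most four vertices, Lemma~\ref{lem:hash} yields
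\[
\E\big[(Z_c-1/k_j)(Z_{c'}-1/k_j)\big]\le10k^{-15}\le k^{-13}.
\]
At most $Ys/k^{13}$ ordered pairs have the same owner, including those with $c=c'$, and each contributes at most $1$. Therefore
\[
\E\big[(Z-Y/k_j)^2\big]\le\frac{Ys+Y^2}{k^{13}}\le\frac{210s^2}{k^{13}} .
\]
The test can exceed the first bound in \eqref{eq:inv} only if $Z-Y/k_j>s/(k^2k_j)\ge s/k^4$. By Markov's inequality, this has probability at most $210/k^5$.

\medskip\noindent\emph{iii) Try all functions.}
In a second pass, compute $Z$ for every live test and every function of the family. This takes at most $k^{85}\cdot k^2N/d\le N$ counters. Choose the function for which the fewest live tests exceed the first bound in \eqref{eq:inv}, and let these tests die. They number at most $(210/k^5)\cdot k^2N/d$, so they contain at most $210N/k^3$ vertices.

\medskip
After stage $t$, let $X$ be the union of the dead tests. Then $|X|\le101\cdot210N/k^3\le N/k^2$. In one more pass, find the owners of pending constraints. Let $M$ consist of these owners and the dropped vertices, without those in $X$. Every violated constraint is pending or has a dropped owner, which proves the first property.

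A dead test is disjoint from $M$. For a live test, we use $1/Q_t\le(1+2/k)/Q$ and $Q\ge d$ to get
\[
|M\cap T|\le\frac{Y(T)+101d^2/k^2}{Q_t}+101\cdot14k^{13}\le\frac{Y(T)}{Q}+\frac{26d}{k}+\frac dk+\frac dk .\qedhere
\]
\end{proof}

\subsection{The Coloring Algorithm}\label{sec:together}
The three steps combine into the following routine.

\begin{lemma}[Arboricity Reduction]\label{lem:reduce}
Let $(d,k)$ be admissible, and let $D$ be a positive integer with $k\ge2^{20}LD$. Let $U$ be $d$-sparse with $|U|\le N$. In $O(1)$ passes and $\tO(n+D^2N)$ memory, one can find disjoint sets $B,X\subseteq U$ and a proper coloring of $U\setminus(B\cup X)$ with $2^8Dd$ colors, such that $B$ is $(d/D)$-sparse, $|B|\le N/D$, and $|X|\le N/k$.
\end{lemma}
\begin{proof}
If $N<d$, give all vertices distinct colors. Otherwise, compute a $(d,D)$-test family by Lemma~\ref{lem:tests}. Add to it a partition of $U$ into at most $2N/d$ blocks of size at most $d$. The resulting family $\cT$ has at most $k^2N/d$ sets and total size $\tO(D^2N)$.

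Let $X_1$ be the set of vertices that lie in more than $k^4$ tests. The test sizes sum to at most $k^2N$, so $|X_1|\le N/k^2$. Delete $X_1$ from the graph and from all tests, and compute $y$ by Lemma~\ref{lem:prices}. In one pass, find the tests with load above $13d^2$, and let $X_2$ be their union. Then $|X_2|\le2N/k^2$.

Turn each edge of $G[U\setminus X_1]$ into a constraint between its endpoints, owned by the endpoint to which it is charged. Apply Lemma~\ref{lem:partition} with $Q=2^8Dd$ and the tests of load at most $13d^2$. It returns $h$, $M$, and a set $X_3$ of size at most $N/k^2$. Put
\[
X=X_1\cup X_2\cup X_3,\qquad B=M\setminus X .
\]
Then $|X|\le4N/k^2\le N/k$. Every monochromatic edge of $G[U\setminus X_1]$ has an endpoint in $M\cup X_3$, so $h$ is proper on $U\setminus(B\cup X)$.

A test with load above $13d^2$ is disjoint from $B$. Every other test satisfies
\[
|B\cap T|\le\frac{13d}{2^8D}+\frac{30d}{k}\le\frac{d}{16D}.
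\]
Hence $B$ is $(d/D)$-sparse. Summing the same bound over the blocks gives $|B|\le N/D$.
\end{proof}

It remains to iterate this routine with a growing $D$.

\mainarb*
\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Assume that $G$ has an edge, and let $\rho=\max_{W\ne\emptyset}e(W)/|W|\le\lambda$. Corollary~\ref{cor:sparsifier} with $\eta=1/2$ gives an estimate of $\rho$ in $[\rho/2,3\rho/2]$. From it we obtain an integer power of two $d=O(\lambda)$ such that $V$ is $d$-sparse.

If $d<(2^{40}L^2)^{100}$, the graph has $\tO(n)$ edges, and we store and color it. Otherwise, let $k=2^{\lceil(\log d)/100\rceil}$. Then $k\ge2^{40}L^2$ and $k^{97}\le(k/2)^{100}\le d\le k^{100}$.

The algorithm runs in \emph{epochs}. An epoch starts with the set $U$ of all uncolored vertices and a bound $|U|\le N\le n$. Note that $U$ is $d$-sparse. Let $a_1=2$ and $a_{i+1}=\lfloor3a_i/2\rfloor$, so that $4a_i/3\le a_{i+1}\le3a_i/2$. Put $D_i=2^{a_i}$ and $(U_1,d_1,N_1)=(U,d,N)$. As long as $D_i\le\sqrt k$, apply Lemma~\ref{lem:reduce} to $U_i$ with parameters $d_i,k,D_i,N_i$ and a fresh palette, set its set $X$ aside, and continue with
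\[
U_{i+1}=B,\qquad d_{i+1}=d_i/D_i,\qquad N_{i+1}=N_i/D_i .
\]

\emph{The lemma applies.} Whenever $D_i\le\sqrt k$, we have $a_1+\dots+a_i\le4a_i\le2\log k$. So $d_i$ is an integer with $k^{95}\le d_i\le k^{100}$. Also, $k\ge2^{20}LD_i$.

\emph{Passes and memory.} The exponents $a_i$ grow geometrically, so an epoch has $O(\log\log k)$ iterations of $O(1)$ passes each. Since $D_{i+1}^2\le D_i^3$, we have $D_{i+1}^2N_{i+1}\le D_i^2N_i\le\dots\le16n$. The memory is thus $\tO(n)$.

\emph{Colors.} The ratio between consecutive palette sizes is $D_{i+1}/D_i^2\le D_i^{-1/2}\le1/2$. An epoch therefore uses at most $2\cdot2^8D_1d=2^{11}d$ colors.

\emph{Progress.} In the last iteration we have $D_i\ge D_{i+1}^{2/3}>k^{1/3}$, so the last set $B$ has at most $N/k^{1/3}$ vertices. The sets put aside have at most $\sum_iN_i/k\le2N/k$ vertices in total. Hence at most $N/k^{1/4}$ vertices are uncolored when the epoch ends.

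After $400$ epochs, at most $n/k^{100}\le n/d$ vertices are uncolored. They span at most $n$ edges, which we store and color with $2d+1$ fresh colors. In total, the algorithm uses $O(d)=O(\lambda)$ colors and $O(\log\log\lambda)$ passes.
\end{proof}

\section{Coloring with $(1+\eps)\Delta$ Colors}\label{sec:delta}
To save colors, we let the vertices try the same palette of $(1+\eps)\Delta$ colors repeatedly. Each attempt colors roughly an $\eps$-fraction of the remaining vertices of every test. After enough attempts, the remaining vertices form an $\eps\Delta$-sparse set, and Theorem~\ref{thm:arb} colors them cheaply. No prices are needed for the attempts, because a vertex owns at most $\Delta$ constraints.

\maindelta*
\begin{proof}[Proof of Theorem~\ref{thm:delta}]
It suffices to use $(1+O(\eps))\Delta$ colors and then rescale $\eps$. Compute $\Delta$ in one pass, and let $D=\lceil1/\eps\rceil$. If $\Delta<(2^{40}LD^2)^{100}$, store the graph and color it greedily with $\Delta+1$ colors. Otherwise, let $k=2^{\lceil(\log\Delta)/100\rceil}$. Then $k\ge2^{40}LD^2$, and $(\Delta,k)$ is admissible. Let $Q=\lceil(1+\eps)\Delta\rceil$, and call $[Q]$ the \emph{main palette}.

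Again we work in epochs. An epoch starts with the set $U$ of all uncolored vertices and a bound $|U|\le N\le n$. As $U$ is $\Delta$-sparse, Lemma~\ref{lem:tests} gives a $(\Delta,D)$-test family $\cT$ for $U$ with at most $k^2N/\Delta$ sets. Put $A=U$, and repeat the following attempt $J=\lceil2D\ln(32D)\rceil$ times.
\begin{enumerate}
\item Each $u\in A$ owns a constraint $(u,c)$ for every neighbor that has a color $c$ from the main palette, and a constraint $(u,v)$ for every neighbor $v\in A$ with a larger ID.
\item Apply Lemma~\ref{lem:partition} to $A$, with $d=\Delta$ and the tests $T\cap A$ for $T\in\cT$. This is allowed because $Y(T\cap A)\le\Delta|T\cap A|\le\Delta^2$.
\item Give each $u\in A\setminus(M\cup X)$ the color $h(u)$. Set $X$ aside, and replace $A$ by $M$.
\end{enumerate}
A vertex that receives a color owns no violated constraint, so the partial coloring stays proper.

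An attempt changes $x=|T\cap A|$ to at most $x/(1+\eps)+30\Delta/k$. After $J$ attempts, every test therefore satisfies
\[
|T\cap A|\le\frac{\Delta}{(1+\eps)^J}+\frac{1+\eps}{\eps}\cdot\frac{30\Delta}{k}\le\frac{\Delta}{32D}+\frac{60D\Delta}{k}\le\frac{\Delta}{16D},
\]
where we used $\ln(1+\eps)\ge\eps/2$. So $A$ is $(\Delta/D)$-sparse, and $G[A]$ has arboricity at most $2\eps\Delta$. We end the epoch by coloring $G[A]$ with $O(\eps\Delta)$ fresh colors, using Theorem~\ref{thm:arb}.

Only the vertices that were set aside are still uncolored, and there are at most $JN/k^2\le N/k$ of them. After $100$ epochs, at most $n/k^{100}\le n/\Delta$ vertices remain. We store their at most $n$ incident edges and color them greedily from the main palette, which has more than $\Delta$ colors. Altogether, we use $Q+O(\eps\Delta)$ colors, $O(J+\log\log\Delta)$ passes, and $n\cdot\poly(DL)$ bits of memory.
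\end{proof}

\appendix
\section{Missing Proofs of Subsampling and Hashing}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Keep a buffer for each level $i=0,1,\dots$, whose edges have weight $2^i$. New edges enter level $0$. When a buffer $P$ holds $\beta$ edges, we \emph{halve} it: we pair up its edges, move one edge of each pair to the next level, and discard the rest. The set $P'$ of moved edges is chosen so that
\begin{equation}\label{eq:halve}
|2f(P')-f(P)|\le\sqrt{2\,b(f)\,f(P)}\qquad\text{for all }f\in\cF .
\end{equation}
Such a choice exists. If one edge of each pair $\{a,a'\}$ is chosen at random, then $2f(P')-f(P)$ is a sum of the numbers $f(a)-f(a')$ with independent random signs. Their squares sum to at most $f(P)$. By Hoeffding's inequality, \eqref{eq:halve} fails for a given $f$ with probability at most $2\exp(-b(f))$, and these probabilities sum to less than one. We find a good choice by exhaustive search. The output $H$ is the final content of all buffers. At most $2L$ levels are ever halved, so $H$ has $O(\beta L)$ edges.

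Fix $f$, $\eta$, and $z$ that satisfy the hypothesis, and put $\mu=b(f)m/\beta\le\eta^2z/(64L^2)$. Let $F_i$ be $2^i$ times the sum of $f$ over all edges that ever enter level $i$. Level $i$ is halved at most $m/(2^i\beta)$ times. By \eqref{eq:halve} and the Cauchy--Schwarz inequality, these halvings change the weighted sum of $f$ by at most
\[
2^i\sqrt{2\,b(f)\cdot\frac{m}{2^i\beta}\cdot\frac{F_i}{2^i}}=\sqrt{2\mu F_i}.
\]
In particular, $F_{i+1}\le F_i+\sqrt{2\mu F_i}$, and so $\sqrt{F_{i+1}}\le\sqrt{F_i}+\sqrt{\mu/2}$. Since $F_0=f(E)\le z$, all $F_i$ are at most $(\sqrt z+2L\sqrt{\mu/2})^2\le2z$. The total error is therefore at most $2L\sqrt{4\mu z}\le\eta z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparsifier}]
For nonempty $W\subseteq U$, let $f_W$ indicate that both endpoints lie in $W$, and put $b(f_W)=2L|W|$. Then $\sum_W\exp(-b(f_W))\le\sum_{j\ge1}n^j\exp(-2Lj)<1/2$. Apply Lemma~\ref{lem:sub} to the at most $dN$ edges of $G[U]$, with $z=d|W|$ for the function $f_W$. Any even $\beta\ge128L^3N/\eta^2$ is sufficient, and this bound does not involve $d$.
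\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Let $q=k^{17}$, and identify the field with $q$ elements with $[q]$. For a vertex $v$, let $P_v$ be the polynomial of degree less than $L$ whose coefficients are the bits of $v$. A member of the family is given by a field element $x$ and a polynomial $g$ of degree at most three. It maps $v$ to $g(P_v(x))\bmod r$. There are $q^5=k^{85}$ members.

For up to four distinct vertices, the values $P_v(x)$ are distinct except with probability $6L/q$. If they are distinct, their images under a random $g$ are independent and uniform in $[q]$. Reducing a uniform element of $[q]$ modulo $r$ gives a distribution within distance $r/q$ of uniform. The total distance is at most $(6L+4k^2)/q\le5k^{-15}$.
\end{proof}

\end{document}
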